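\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bO}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Shom}{\mathcal{H}om}
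\newcommand{\Sext}{\mathcal{E}xt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\renewcommand{\theithm}{\Alph{ithm}}

\begin{document}

\title[Toric equations for degeneracy maps]{Toric equations and cohomological vanishing for Iwahori-level Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18 (primary), 11F41, 14G35, 14M25 (secondary)}

\begin{abstract}
We give a short proof of Diamond's theorem that the structure and dualizing sheaves of integral Hilbert modular varieties of level $U_1(\gP)$ have no higher direct images under the degeneracy map to level prime to $p$. There is no restriction on $p$ or its ramification. We show that, over a completed local ring of the base, the Iwahori-level variety is a complete intersection in an explicit smooth toric variety. The theorem then follows from the Koszul complex and a count of monomials. The same equations recover the Iwahori-level Kodaira--Spencer isomorphism and identify the Stein factorization at level $U_1(\gp)$ with the model of Kottwitz and Wake.
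\end{abstract}

\maketitle

\section{Introduction}

For integral models of modular curves, the map that forgets a subgroup of order $p$ is finite and flat. For Hilbert modular varieties it usually has fibres of positive dimension in characteristic $p$. In order to define Hecke operators at $p$, or to attach Galois representations to mod $p$ eigenforms, one wants to know that these fibres contribute no higher cohomology.

Emerton, Reduzzi and Xiao \cite{ERX} studied the supports of such higher direct images. Diamond, Kassaei and Sasaki \cite[Thm.~E]{DKS} proved their vanishing for the dualizing sheaf when $p$ is unramified, and Diamond \cite{Dia} proved it for both the dualizing and structure sheaves in general. These two proofs filter the sheaves using the irreducible components of the special fibre, and then determine the scheme-theoretic fibres of each component. The second step, carried out in \cite[\S4]{Dia}, requires a factorization of Frobenius by crystalline Dieudonn\'e theory and a long analysis of deformations. The proof given here needs neither step. We instead write down equations for the whole Iwahori-level variety, locally on the base and in mixed characteristic.

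\medskip

To state the theorem, let $F$ be a totally real field, $p$ any prime, and $\CO$ the ring of integers of a sufficiently large finite extension $K$ of $\Q_p$. Let $Y$ be the Pappas--Rapoport model over $\CO$ of the Hilbert modular variety of sufficiently small level $U \supset \GL_2(\CO_{F,p})$. For any product $\gP$ of distinct primes over $p$, let $Y_0(\gP)$ and $Y_1(\gP)$ be the models of level $U_0(\gP)$ and $U_1(\gP)$, with degeneracy maps $\pi_1,\pi_2:Y_0(\gP) \to Y$ and $\varphi:Y_1(\gP) \to Y$ (see \S\ref{sec:HMV}). We write $\CK$ for dualizing sheaves. The following is \cite[Thm.~5.3.1]{Dia}.

\begin{ithm} \label{thm:main}
For all $\ell > 0$, we have $R^\ell\varphi_*\CK_{Y_1(\gP)/\CO} = 0$ and $R^\ell\varphi_*\CO_{Y_1(\gP)} = 0$.
\end{ithm}

It has the following formal consequence, which contains \cite[Thm.~C]{Dia}.

\begin{icor} \label{cor:main}
Let $\rho:X \to Y$ be one of $\varphi$, $\pi_1$, $\pi_2$. Then $\CK_{X/\CO}$ and $\CO_X$ have no higher direct images under $\rho$. Their direct images are locally free of rank $\deg\rho_K$, and the trace defines a perfect Hecke-equivariant pairing
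$$\rho_*\CK_{X/\CO} \otimes \rho_*\CO_X \longrightarrow \CK_{Y/\CO}.$$
\end{icor}

The idea is visible for $F = \Q$. Near a supersingular point, choose a coordinate $x$ on the formal group for which $\F_p^\times$ acts linearly. Then $Y_0(p)$ is defined by $[p](x)/x = 0$, viewed as an equation on $\A^1/\F_p^\times$. In general $\mu = (\CO_F/\gp)^\times$ acts linearly on the $\gp$-part of the formal group, which has dimension $r = [F_\gp:\Q_p]$. We define a toric resolution $E$ of $\A^r/\mu$. The $r$ equations of the $\gp$-torsion become sections of $r$ line bundles on $E$, and they cut out $Y_0(\gp)$ (Theorem~\ref{thm:equations}). We never have to check that a solution of the equations defines a subgroup, or that a polarization descends. These things are clear in characteristic zero, and a dimension count shows that the scheme of solutions is flat over $\CO$.

Besides standard algebraic geometry, we use three facts about $Y$ itself (listed in \S\ref{ss:Y}), Raynaud's equations for $\F_q$-vector space schemes, and Dieudonn\'e modules over a perfect field. No result of \cite{ERX}, \cite{DKS} or \cite{Dia} is assumed. In particular the fact that $Y_0(\gP)$ is syntomic over $\CO$ is a by-product. We do not reprove the description of the fibres of components in \cite[Thm.~B]{Dia}. In \S\ref{ss:complements}, which is not needed for Theorem~\ref{thm:main}, we deduce the Kodaira--Spencer isomorphism of \cite[Thm.~A]{Dia} and address the question raised there about the models of Kottwitz and Wake \cite{KW}.

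Several ingredients are borrowed. The passage from $Y_1(\gP)$ to line bundles on $Y_0(\gP)$ is as in \cite{DKS}, and the deduction of Corollary~\ref{cor:main} is as in \cite{Dia}. Our variety $E$ is modelled on Nakamura's Hilbert schemes of abelian group orbits \cite{Nak}, written in Cox's coordinates \cite{Cox}. Pushing forward a Koszul complex is a technique of Kempf \cite{Kem}; compare also the work of Le Hung, M\'ezard and Morra \cite{LMM} on the analogous contraction of Kisin varieties. The toric schemes of Pappas and Rapoport \cite{PR2} play a different role, since they model finite covers such as $Y_1(\gP) \to Y_0(\gP)$.

\section{Hilbert modular varieties} \label{sec:HMV}

\subsection{Notation}
Let $d = [F:\Q]$, and write $\Sigma = \coprod_{\gp|p}\Sigma_\gp$ for the set of embeddings $F \to K$. Let $\varpi$ be a uniformizer of $\CO$. For each $\gp|p$, fix a totally positive $u_\gp \in F$ which is a uniformizer at $\gp$ and a unit at the other primes over $p$.

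When $\gp$ is fixed, we write $u = u_\gp$, let $e$ and $f$ be its ramification index and residue degree, and put $q = p^f$, $r = ef$, $\F_\gp = \CO_F/\gp$ and $\mu = \F_\gp^\times$. We view $\mu$ as a subgroup of $\CO_{F,\gp}^\times$ by Teichm\"uller lifts. Number the embeddings $\tau_i:W(\F_\gp) \to \CO$ by $i \in \Z/f\Z$ so that the characters $\chi_i = \tau_i|_\mu$ satisfy $\chi_{i+1} = \chi_i^p$. An eigenvector for $\mu$ with character $\chi$ is said to have \emph{weight} $\chi$.

Order the extensions $\theta_{i,1},\ldots,\theta_{i,e} \in \Sigma_\gp$ of each $\tau_i$; in subscripts we abbreviate $\theta_{i,j}$ to $i,j$. Let $\sigma$ be the cyclic permutation of $\Sigma_\gp$ with $\sigma\theta_{i,j} = \theta_{i,j+1}$ for $j<e$ and $\sigma\theta_{i,e} = \theta_{i+1,1}$. For $\theta = \theta_{i,j}$, put $n_\theta = p$ if $j = 1$ and $n_\theta = 1$ otherwise. Thus $\prod_\theta n_\theta = q$.

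\subsection{Level prime to $p$} \label{ss:Y}
The scheme $Y$ has an \'etale cover by a fine moduli scheme, over which $Y_0(\gP)$ and $Y_1(\gP)$ also become fine moduli schemes. Our assertions can be checked on this cover, so we use the same letters for the fine moduli schemes from now on.

Thus $Y$ classifies data $\underline{A}$ consisting of an abelian scheme $A$ of dimension $d$ with $\CO_F$-action, a prime-to-$p$ quasi-polarization $\lambda$, a prime-to-$p$ level structure, and Pappas--Rapoport filtrations. The latter are, for each $\gp$ and $i$, filtrations
$$0 = \CF_i^{(0)} \subset \CF_i^{(1)} \subset \cdots \subset \CF_i^{(e)} = \omega_i$$
of the $\tau_i$-component $\omega_i$ of the cotangent space $\omega_A$, such that $\CL_{i,j} = \CF_i^{(j)}/\CF_i^{(j-1)}$ is a line bundle on which $\CO_F$ acts through $\theta_{i,j}$. We use the following facts, which are classical if $F = \Q$.

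\begin{itemize}
\item[(Y1)] $Y$ is smooth of relative dimension $d$ over $\CO$ (\cite{PR}, \cite[Thm.~2.9]{RX}).
\item[(Y2)] The $\tau_i$-component $\CH_i$ of $\CH^1_{\mathrm{dR}}(A/Y)$ is locally free of rank two over $\CO_{F,\gp}\otimes_{\tau_i}\CO_Y$, and $\lambda$ gives it a perfect alternating pairing. If $t_{i,j} = \prod_{l>j}(u - \theta_{i,l}(u))$, then $\CF_i^{(j)} = t_{i,j}\cdot(\CF_i^{(j)})^\perp$ (\cite[\S3.1, Lemma~3.1.1]{theta}).
\item[(Y3)] On the special fibre, define the partial Hasse invariant $h_\theta:\CL_\theta \to \CL_{\sigma^{-1}\theta}^{\otimes n_\theta}$ for $\theta = \theta_{i,j}$ as multiplication by $u$ if $j>1$, and as division by $u^{e-1}$ in $\CH_i$ followed by Verschiebung if $j=1$. For $T \subset \Sigma$, the common zero locus of the $h_\theta$ with $\theta \in T$ has dimension at most $d - |T|$ (\cite[\S3]{RX}; see also \cite[\S4.1]{theta}).
\end{itemize}

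\subsection{Levels $U_0(\gP)$ and $U_1(\gP)$}
The scheme $Y_0(\gP)$ classifies triples $(\underline{A},\underline{A}',\psi)$, where $\psi:A \to A'$ is an $\CO_F$-linear isogeny of degree $\Nm(\gP)$ with kernel $H \subset A[\gP]$. It is required to respect the level structures and to satisfy $\psi^\vee\lambda'\psi = (\prod_{\gp|\gP}u_\gp)\lambda$ and $\psi^*\CF_i'^{(j)} \subset \CF_i^{(j)}$. The maps $\pi_1$ and $\pi_2$ record $\underline{A}$ and $\underline{A}'$, and are projective. We regard $Y_0(\gP)$ as a $Y$-scheme through $\pi_1$.

The condition on polarizations forces $H[\gp]$ to have order $\Nm(\gp)$, and the conditions at $p$ decompose along $A[p^\infty] = \prod A[\gp^\infty]$. Hence $Y_0(\gP)$ is the fibre product over $Y$ of the $Y_0(\gp)$ for $\gp|\gP$. A point of $Y_0(\gp)$ over $\underline{A}$ is determined by $H$ and the filtrations $\CF_i'^{(j)}$ at $\gp$, and $Y_0(\gp)_K \to Y_K$ is finite \'etale of degree $q+1$.

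The next lemma is known; the argument for (1) is the one in \cite[\S2.4]{Dia}.

\begin{lemma} \label{lem:basic}
Let $(\underline{A},\underline{A}',\psi)$ be a point of $Y_0(\gp)$, and let $\xi$ be the $p$-integral quasi-isogeny $u\psi^{-1}$.
\begin{enumerate}
\item We have $\xi^*\CF_i^{(j)} \subset \CF_i'^{(j)}$ for all $i,j$.
\item Every $\mu$-eigenspace of the augmentation ideal of $H$ is a line bundle.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\lambda\xi = \psi^\vee\lambda'$, the maps $\psi^*$ and $\xi^*$ are adjoint. So $\xi^*$ sends $(\CF_i^{(j)})^\perp$ into $(\CF_i'^{(j)})^\perp$. Now multiply by $t_{i,j}$ and apply (Y2).

(2) We may work over an algebraically closed field $\kappa$. As $H(\kappa)$ is an $\F_\gp$-vector space, $H$ is either constant, in which case the claim is clear, or connected. In the second case let $\Lambda$ be the coordinate ring of the formal group of $A[\gp^\infty]$. The $\Lambda$-modules $\kappa$ and $\CO_H$ have $\mu$-equivariant Koszul resolutions, built on $\bigoplus\omega_i$ and $\bigoplus\omega_i'$ respectively. Computing the Euler characteristic of $\mathrm{Tor}^\Lambda_*(\CO_H,\kappa)$ with each of them gives
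$$[\CO_H]\cdot\prod_i(1-\chi_i)^e = \prod_i(1-\chi_i)^e$$
in the character ring of $\mu$. The $\chi_i$ are injective, so the character $[\CO_H]$ equals $1$ away from the identity, where it equals $q$. Thus $[\CO_H]-1$ is the regular character.
\end{proof}

Let $\CR_i$ be the eigenspace of weight $\chi_i$. By (2), Raynaud's theorem \cite[Thm.~1.4.1]{Ray} applies: in terms of local generators $z_i$ of the $\CR_i$, we have
\begin{equation} \label{eqn:raynaud}
\CO_H = \CO_{Y_0(\gp)}[z_i]_{i \in \Z/f\Z}\,/\,(z_{i-1}^p - \delta_iz_i)_{i \in \Z/f\Z}
\end{equation}
for some functions $\delta_i$. The scheme $Y_1(\gp)$ of generators of $H$ is the closed subscheme of $H$ defined by $\prod z_i^{p-1} = \prod\delta_i$ (\cite[Prop.~5.1.5]{Pap}). It is therefore finite and flat over $Y_0(\gp)$, and the direct image of its structure sheaf is
\begin{equation} \label{eqn:Y1}
\bigoplus_{(b_i)}\ \bigotimes_i\CR_i^{\otimes b_i}, \qquad 0 \le b_i \le p-1, \quad \text{not all } b_i = p-1.
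\end{equation}
Finally, $Y_1(\gP)$ is the fibre product over $Y$ of the $Y_1(\gp)$ for $\gp|\gP$.

\section{A toric variety} \label{sec:toric}

In this section we fix $\gp$ and a Noetherian $\CO$-algebra $R$. The index $\theta$ runs over $\Sigma_\gp$. We write $\be_\theta$ for the standard basis of $\Z^{\Sigma_\gp}$ and put $\bone = \sum\be_\theta$. Inequalities between vectors are meant componentwise.

\subsection{Construction} \label{ss:E}
Grade the polynomial ring $S = R[a_\theta,s_\theta]_\theta$ by
$$\deg a_\theta = \be_\theta, \qquad \deg s_\theta = \be_\theta - n_\theta\be_{\sigma^{-1}\theta}.$$
The degree $\bb$ of a Laurent monomial $a^ms^c$ is thus given by
\begin{equation} \label{eqn:degree}
b_\theta = m_\theta + c_\theta - n_{\sigma\theta}c_{\sigma\theta}.
\end{equation}
Let $W' = (\A^2 - 0)^r \subset \Spec S$ be the open set where $(a_\theta,s_\theta) \neq (0,0)$ for every $\theta$. Let $D \subset W'$ be the locus where all the $a_\theta$ vanish, and put $W = W' - D$.

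The scheme $W$ is covered by the non-vanishing loci of the monomials $v_T = \prod_{\theta\in T}a_\theta\prod_{\theta\notin T}s_\theta$, for non-empty $T \subset \Sigma_\gp$. Going round the cycle from an element of $T$, one sees that the degrees of the factors of $v_T$ form a basis of $\Z^{\Sigma_\gp}$. So $W$ is a $\G_m^r$-torsor over a smooth toric $R$-scheme $E$, with charts $\A^r_R$ obtained by setting the factors of $v_T$ equal to $1$. A point of $E$ is an isomorphism class of line bundles $\CR_\theta$ with sections and maps
$$a_\theta \in \Gamma(\CR_\theta), \qquad s_\theta:\CR_{\sigma^{-1}\theta}^{\otimes n_\theta} \longrightarrow \CR_\theta,$$
such that no pair $(a_\theta,s_\theta)$ has a common zero and the $a_\theta$ have no common zero. Writing $\CO(\bb) = \bigotimes\CR_\theta^{\otimes b_\theta}$, we have the usual formulas
\begin{equation} \label{eqn:cox}
H^\ell(E,\CO(\bb)) = H^\ell(W,\CO_W)_\bb, \qquad \CK_{E/R} \cong \CO\Big(-\sum_\theta(\deg a_\theta + \deg s_\theta)\Big).
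\end{equation}

By (\ref{eqn:degree}), a monomial of $S$ of degree $l\bone$ with $l>0$ has $m_\theta + c_\theta > 0$ for all $\theta$. It also has $m \neq 0$, as one sees by summing over $\theta$. It is therefore divisible by some $v_T$. Conversely, solving (\ref{eqn:degree}) backwards from an element of $T$ gives a monomial of degree $\bone$ involving exactly the variables in $v_T$. Hence $E = \Proj\bigoplus_{l\ge0}S_{l\bone}$, and so \emph{$E$ is projective over $S_\bO$}.

\subsection{Homogenization} \label{ss:homog}
Let $\mu$ act on $R[x] = R[x_\theta]_\theta$ so that $x_{i,j}$ has weight $\chi_i$. Let $\bb \mapsto \chi^\bb$ be the homomorphism from $\Z^{\Sigma_\gp}$ onto the character group of $\mu$ that sends $\be_{i,j}$ to $\chi_i$. The vectors $\deg s_\theta$ lie in its kernel and span a sublattice of index $q-1$, so they form a basis of the kernel.

It follows that the substitution $a_\theta = x_\theta$, $s_\theta = 1$ identifies $S[s_\theta^{-1}:\theta\in\Sigma_\gp]_\bb$ with the polynomials of weight $\chi^\bb$. We write $g \mapsto g^{[\bb]}$ for the inverse, and $g^{[\theta]}$ for $g^{[\be_\theta]}$. The same substitution identifies the open set $E^\circ \subset E$ where all the $s_\theta$ are invertible with $(\A_R^r - 0)/\mu$.

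For $\theta = \theta_{i,j}$, let $\ga_\theta$ be the module of polynomials of weight $\chi_i$ with no constant term and with linear part in the span of $x_{i,1},\ldots,x_{i,j}$. We can compute $g^{[\theta]}$ for $g \in \ga_\theta$ as follows. Introduce symbols $z_i$ of weight $\chi_i$ and the rules
\begin{equation} \label{eqn:rules}
x_{i,j} \rightsquigarrow a_{i,j}s_{i,j+1}\cdots s_{i,e}\,z_i, \qquad z_{i-1}^p \rightsquigarrow s_{i,1}\cdots s_{i,e}\,z_i.
\end{equation}
These are homogeneous if $\deg x_\theta = \bO$ and $\deg z_i = -\be_{i,e}$.

By uniqueness of base $p$ expansions, the non-constant monomials in the $z_i$ with all exponents less than $p$ have distinct weights. So a product of two or more $z$'s of total weight $\chi_i$ is divisible by some $z_{l-1}^p$. Either it equals $z_{i-1}^p$, or the second rule turns it into a shorter product, still of two or more $z$'s. By repeating this step, which we call \emph{carrying}, we transform any monomial $x^m$ of weight $\chi_i$ and total degree at least two into $a^ms^cz_{i-1}^p$ with $c \ge 0$. Comparing degrees gives
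\begin{equation} \label{eqn:homog}
(x^m)^{[\theta]} = a^ms^c\,s_{i,1}\cdots s_{i,j}, \qquad\text{while}\qquad x_{i,l}^{[\theta]} = a_{i,l}s_{i,l+1}\cdots s_{i,j} \quad (l \le j).
\end{equation}

\begin{lemma} \label{lem:homog}
\begin{enumerate}
\item If $\bb \le \bO$, then $g^{[\bb]} \in S$ for all $g$ of weight $\chi^\bb$. In particular $S_\bO = R[x]^\mu$.
\item A monomial of $S$ of degree $l\be_\theta$ is either $a_\theta^l$ or divisible by $s_\theta$.
\item Let $g \in \ga_\theta$, and let $\alpha$ and $\beta$ be the coefficients of $x_\theta$ and $x_{\sigma^{-1}\theta}^{n_\theta}$ in $g$. Then, for some $g' \in S$,
$$g^{[\theta]} = \alpha a_\theta + s_\theta\big(\beta a_{\sigma^{-1}\theta}^{n_\theta} + s_{\sigma^{-1}\theta}\,g'\big).$$
\end{enumerate}
\end{lemma}
\begin{proof}
If $m \ge 0$ and $\bb \le \bO$, then (\ref{eqn:degree}) gives $n_{\sigma\theta}c_{\sigma\theta} \ge c_\theta$ for all $\theta$. Going round the cycle gives $qc_\theta \ge c_\theta$, which proves (1). In (2), if $c_\theta = 0$, then (\ref{eqn:degree}) shows successively that $m_{\theta'} = c_{\theta'} = 0$ for $\theta' = \sigma^{-1}\theta,\ldots,\sigma^{1-r}\theta$. For (3), note that $g^{[\theta]} \in S$ by (\ref{eqn:homog}), and apply (2) in degrees $\be_\theta$ and $n_\theta\be_{\sigma^{-1}\theta}$.
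\end{proof}

\subsection{Cohomology}

\begin{lemma} \label{lem:cohom}
Suppose $\bb \ge -\bone$ and $\ell > 0$. Then $H^\ell(E,\CO(\bb)) = 0$ unless $\bb = -\bone$ and $\ell = r-1$. Moreover $H^0(E,\CO(\bb)) = S_\bb$ if $\bb \ge \bO$.
\end{lemma}
\begin{proof}
By the K\"unneth formula, $H^\ell(W',\CO_{W'})$ has as a basis the Laurent monomials $a^ms^c$ for which there is a set $T$ of size $\ell$ with $m_\theta,c_\theta<0$ for $\theta \in T$ and $m_\theta,c_\theta \ge 0$ for $\theta \notin T$. If $0<\ell<r$, there is a $\theta \in T$ with $\sigma\theta \notin T$, and then $b_\theta \le -2$. So in degrees $\bb \ge -\bone$ only $H^0 = S$ and $H^r$ occur.

The local cohomology of $W'$ along $D$ is concentrated in $H^r_D$, which has as a basis the $a^ms^c$ with $m \le -\bone$ and $c$ arbitrary. The map $H^r_D \to H^r(W',\CO_{W'})$ is the projection onto the monomials with $c \le -\bone$; in particular it is surjective. If $m \le -\bone \le \bb$, then (\ref{eqn:degree}) gives $c_\theta \ge n_{\sigma\theta}c_{\sigma\theta}$ for all $\theta$. Going round the cycle, we find that $c \le 0$, and that if one $c_\theta$ is zero then all are, in which case $\bb = m = -\bone$. So the projection is bijective in each degree $\bb \ge -\bone$ other than $-\bone$. The lemma now follows from (\ref{eqn:cox}) and the long exact sequence of local cohomology.
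\end{proof}

\begin{proposition} \label{prop:koszul}
Let $\CC$ be the Koszul complex, in degrees $-r,\ldots,0$, of any section of $\bigoplus_\theta\CR_\theta$ on $E$. If $\bb \ge \bO$, then $\HH^\ell(E,\CC(\bb)) = 0$ for all $\ell>0$, and $S_\bb \to \HH^0(E,\CC(\bb))$ is surjective.
\end{proposition}
\begin{proof}
The term of $\CC(\bb)$ in degree $-l$ is $\bigoplus_{|T|=l}\CO(\bb - \sum_{\theta\in T}\be_\theta)$. By the lemma, the only possible higher cohomology of a term is $H^{r-1}$ of the term in degree $-r$, and this has total degree $-1$. So the only entry of the hypercohomology spectral sequence in non-negative total degree is $S_\bb$, in degree zero.
\end{proof}

\section{Local equations} \label{sec:local}

Fix a closed point of $Y$ of characteristic $p$. Let $R$ be the completion of the strict henselization of its local ring, and $\gm$ the maximal ideal of $R$. By (Y1), $R$ is regular of dimension $d+1$. Let $\underline{A}$ be the universal object over $R$.

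\subsection{The schemes $Z_\gp$} \label{ss:Z}
Fix $\gp$ and let $G = A[\gp]$, which has order $q^2$. We call $\gp$ \emph{ordinary} if $G$ is not connected.

Suppose first that $\gp$ is ordinary. The group $A[\gp^\infty]$ has height $2r$ and dimension $r$, and the height of its \'etale part is a positive multiple of $r$. So its connected part is multiplicative, and $G$ is an extension of the constant group $\F_\gp$ by $G^0 \cong \mu_p^f$. Let $G^1 \subset G$ be the fibre over $1 \in \F_\gp$, and put
$$Z_\gp = \Spec R\ \sqcup\ G^1.$$
This is finite and syntomic of degree $q+1$ over $R$.

Suppose now that $\gp$ is not ordinary, so that $A[\gp^\infty]$ is a formal Lie group of dimension $r$. As $\mu$ has order prime to $p$, we can choose coordinates $x_{i,j}$ of weight $\chi_i$ such that $dx_{i,1},\ldots,dx_{i,j}$ is a basis of $\CF_i^{(j)}$. Let $\ga \subset R[[x]]$ be the ideal generated by the $x_\theta$, and let $I = ([u]^*x_\theta)_\theta$ be the ideal of $G$. Since $R[[x]]/\ga^pI$ is finite over $R$, there are polynomials $g_\theta \in \ga_\theta$ with
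$$g_\theta \equiv [u]^*x_\theta \pmod{\ga^pI}.$$
They generate $I$ by Nakayama's lemma. So $G$ is open and closed in the subscheme $\widetilde{G} \subset \A_R^r$ that they define. By Lemma~\ref{lem:homog}(3),
\begin{equation} \label{eqn:g}
g_\theta^{[\theta]} = \theta(u)a_\theta + s_\theta\big(\beta_\theta a_{\sigma^{-1}\theta}^{n_\theta} + s_{\sigma^{-1}\theta}\,g_\theta'\big),
\end{equation}
where $\beta_\theta \in R$ is the coefficient of $x_{\sigma^{-1}\theta}^{n_\theta}$ in $[u]^*x_\theta$.

Consider the zero scheme in $E$ of the section $(g_\theta^{[\theta]})_\theta$ of $\bigoplus\CR_\theta$. It lies over $\widetilde{G}/\mu \subset \Spec S_\bO$. Indeed an invariant element of the ideal of $\widetilde{G}$ has the form $\sum k_\theta g_\theta$ with $k_\theta$ of weight $\chi^{-\be_\theta}$, and $k_\theta^{[-\be_\theta]} \in S$ by Lemma~\ref{lem:homog}(1). We define $Z_\gp$ to be the open and closed part of the zero scheme that lies over $G/\mu$.

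Since $E$ is projective over $S_\bO$ and $G$ is finite, $Z_\gp$ is projective over $R$. By construction
\begin{equation} \label{eqn:open}
Z_\gp \cap E^\circ = (G - 0)/\mu.
\end{equation}
In characteristic zero $\theta(u) \neq 0$, so (\ref{eqn:g}) shows that no $s_\theta$ vanishes on $Z_\gp[1/p]$. Hence $Z_\gp[1/p]$ is finite \'etale of degree $(q^2-1)/(q-1) = q+1$ over $R[1/p]$.

\subsection{A dimension count}

\begin{lemma} \label{lem:hasse}
Suppose $\gp$ is not ordinary, and let $t:\Spec\kappa \to \Spec(R/\varpi)$ be any geometric point. Then $\beta_\theta(t) = 0$ if and only if $h_\theta(t) = 0$.
\end{lemma}
\begin{proof}
Let $\theta = \theta_{i,j}$. If $j>1$ this is the definition of $h_\theta$, so assume $j=1$.

Let $(M,\Phi,V)$ be the Dieudonn\'e module of $A_t[\gp^\infty]$, that is, its module of homomorphisms to the Witt covectors. For $m \in M$, let $m_0 \in \kappa[[x]]$ be the last component of $m$, restricted to the formal group. Then $(\Phi m)_0 = m_0^p$, and taking the linear part of $m_0$ identifies $M/\Phi M$ with $\bigoplus\omega_i$ (\cite[Ch.~III]{Fon}). Up to a Frobenius twist, the inclusion of $\bigoplus\omega_i$ in $\bigoplus\CH_i$ is the map $V:M/\Phi M \to M/pM$ (\cite[\S5]{Oda}).

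Choose $m$ lifting $dx_\theta$. As $u$ kills $dx_\theta$, we have $um = \Phi m'$ for some $m'$, and so $Vm = (p/u)m'$. Since $p/u$ is a unit times $u^{e-1}$, the invariant $h_\theta(t)$ vanishes exactly when the image of $m'$ in $\CL_{\sigma^{-1}\theta}$ does. This means that the coefficient $\gamma$ of $y = x_{\sigma^{-1}\theta}$ in $m_0'$ is zero.

Now restrict the identity $[u]^*m_0 = (m_0')^p$ to the $y$-axis. There each $[u]^*x_{\theta'}$ is divisible by $y^p$: it has no linear term because $u\omega_{i-1} \subset \CF_{i-1}^{(e-1)}$, and $y^2,\ldots,y^{p-1}$ have the wrong weights. As $m_0 \equiv x_\theta \bmod \ga^2$, comparing coefficients of $y^p$ gives $\beta_\theta(t) = \gamma^p$.
\end{proof}

\begin{lemma} \label{lem:fibre}
For $\gp$ and $t$ as above, $\dim Z_{\gp,t} \le \#\{\,\theta\in\Sigma_\gp \mid h_\theta(t) = 0\,\}$.
\end{lemma}
\begin{proof}
Let $C$ be a reduced irreducible component of $Z_{\gp,t}$. Let $T_0$ be the set of $\theta$ such that $s_\theta$ vanishes identically on $C$, and $T_1 \supset T_0$ the set of $\theta$ such that it vanishes somewhere on $C$. If $T_0$ is empty, then $C$ meets $E^\circ$ and is a point by (\ref{eqn:open}). So assume $T_0 \neq \emptyset$.

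Then $C$ is a closed subscheme of the open set $E' \subset E_t$ where $a_\theta \neq 0$ for $\theta \in T_0$ and $s_\theta \neq 0$ for $\theta \notin T_1$. The preimage of $E'$ in $W_t$ is the product of an affine scheme and $|T_1|-|T_0|$ copies of $\A^2 - 0$. Hence coherent sheaves on $E'$ have no cohomology above degree $|T_1|-|T_0|$. As $C$ is projective, it follows that $\dim C \le |T_1|-|T_0|$.

Suppose $\sigma^{-1}\theta \in T_1$ and $\theta \notin T_0$. Since $\theta(u) = 0$ in $\kappa$, the expression in parentheses in (\ref{eqn:g}) vanishes on $C$. Evaluating it at a zero of $s_{\sigma^{-1}\theta}$ gives $\beta_\theta(t) = 0$. By Lemma~\ref{lem:hasse}, $h_\theta(t)$ therefore vanishes for at least $|T_1|-|T_0|$ values of $\theta$.
\end{proof}

\begin{proposition} \label{prop:flat}
Let $P$ be a set of non-ordinary primes, and let $Z = \prod_{\gp\in P}Z_\gp \subset \prod_{\gp\in P}E_\gp$, the products being over $R$. Then $Z$ is flat over $\CO$, and the $g_\theta^{[\theta]}$ for $\theta \in \coprod_{\gp\in P}\Sigma_\gp$ form a regular sequence at each point of $Z$.
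\end{proposition}
\begin{proof}
Consider an irreducible component of $Z \otimes_R R/\varpi$ whose generic point lies over $t \in \Spec(R/\varpi)$. If exactly $l$ partial Hasse invariants vanish at $t$, then the closure of $t$ has dimension at most $d-l$ by (Y3), and $\dim Z_t \le l$ by Lemma~\ref{lem:fibre}. So the component has dimension at most $d$.

Let $N$ be the number of equations. As $Z$ is proper over $R$, its closed points lie over $\gm$. At such a point the local ring of $\prod E_\gp$ is regular of dimension $d+1+N$. The equations together with $\varpi$ reduce the dimension by $N+1$, so they form a regular sequence.
\end{proof}

\subsection{Comparison with $Y_0(\gp)$}

\begin{theorem} \label{thm:equations}
There is an isomorphism $Y_0(\gp)\times_Y\Spec R \cong Z_\gp$ over $R$. If $\gp$ is not ordinary, it identifies $\CR_i$ with $\CR_{i,e}$.
\end{theorem}
\begin{proof}
Write $X = Y_0(\gp)\times_Y\Spec R$. It suffices to construct functorial injections $X(B) \to Z_\gp(B)$, compatible with the line bundles, for Noetherian $R$-algebras $B$ killed by a power of $\gm$. Indeed both schemes are projective over $R$, so by Grothendieck's existence theorem these injections come from a morphism $X \to Z_\gp$, again compatible with the line bundles. It is a proper monomorphism on closed fibres, and hence a closed immersion. It is an isomorphism after inverting $p$, since both sides then have degree $q+1$. As $Z_\gp$ is flat over $\CO$, it is an isomorphism.

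So let $(\underline{A}_B,\underline{A}',\psi) \in X(B)$, with kernel $H$. We may assume that $\Spec B$ is connected.

If $\gp$ is ordinary, the $\F_\gp$-linear map $H \to \F_\gp$ is zero or an isomorphism. So either $H = G^0$, or $H$ is generated by a unique point of $G^1(B)$. This gives a point of $Z_\gp(B)$ which determines $H$. It also determines the filtrations: $A'[\gp^\infty]$ is ordinary, so $\omega_i'$ is invertible over $\CO_{F,\gp}\otimes_{\tau_i}B$, which forces $\CF_i'^{(j)} = t_{i,j}\omega_i'$. Assume from now on that $\gp$ is not ordinary.

\smallskip
\emph{A point of $E$.} Let $J \subset \ga \subset B[[x]]$ be the ideals of $H$ and of the origin. Since $\psi$ is flat with kernel $H$, pull-back identifies $\bigoplus\omega_i'$ with $J/\ga J$. So the weight $\chi_i$ part $N_i$ of $\ga/\ga J$ lies in an exact sequence
$$0 \longrightarrow \omega_i' \longrightarrow N_i \longrightarrow \CR_i \longrightarrow 0,$$
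and is locally free of rank $e+1$. Reduction modulo $\ga^2$ is a surjection $N_i \to \omega_i$ which restricts to $\psi^*$ on $\omega_i'$. Let $N_i^{(j)}$ be the preimage of $\CF_i^{(j)}$. It is a subbundle of rank $j+1$ containing the subbundle $\CF_i'^{(j)}$ of $N_i$. We obtain line bundles
$$\CR_{i,j} = N_i^{(j)}/\CF_i'^{(j)} \qquad (0 \le j \le e),$$
with $\CR_{i,e} = \CR_i$. For $j \ge 1$, let $a_{i,j} \in \CR_{i,j}$ be the class of $x_{i,j}$, and let $s_{i,j}:\CR_{i,j-1} \to \CR_{i,j}$ be induced by the inclusion.

Note that the class in $\ga/\ga J$ of a product of two or more elements of $\ga$ depends only on the factors modulo $J$. In particular multiplication maps $\CR_{i-1}^{\otimes p}$ to $\CR_{i,0}$, which is the weight $\chi_i$ part of $\ga^2/\ga J$. The latter is spanned locally by products of two or more $z$'s, and carrying with the relations (\ref{eqn:raynaud}) shows that it is generated by $z_{i-1}^p$. Hence $\CR_{i,0} = \CR_{i-1,e}^{\otimes p}$.

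The pair $(a_{i,j},s_{i,j})$ has no common zero, because $N_i^{(j)} = N_i^{(j-1)} + Bx_{i,j}$. The $a_\theta$ have no common zero, because the $x_\theta$ cannot all vanish on a fibre of $H$. We have thus defined a point of $E(B)$.

\smallskip
\emph{Injectivity.} Trivialize the $\CR_\theta$ locally. By construction, the rules (\ref{eqn:rules}) are identities in $\CO_H$. By (\ref{eqn:raynaud}), the point of $E(B)$ therefore determines $\CO_H$ and the images of the $x_\theta$ in it, and so determines $J$. Moreover, carrying involves only products of two or more elements of $\ga$, so it is valid modulo $\ga J$. Comparing with (\ref{eqn:homog}), we see that
\begin{equation} \label{eqn:class}
\text{for $g \in \ga_\theta$, the class of $g$ in $\CR_\theta$ is the value of $g^{[\theta]}$.}
\end{equation}
As $\ga_{i,j}$ spans $N_i^{(j)}$, the point determines the map $N_i^{(j)} \to \CR_{i,j}$, and hence its kernel $\CF_i'^{(j)}$.

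\smallskip
\emph{The point lies in $Z_\gp$.} Since $I \subset J$, we have $g_\theta \equiv [u]^*x_\theta = \psi^*\xi^*x_\theta$ modulo $\ga J$. So for $\theta = \theta_{i,j}$, the class of $g_\theta$ in $N_i$ is $\xi^*dx_\theta$, which lies in $\CF_i'^{(j)}$ by Lemma~\ref{lem:basic}(1). By (\ref{eqn:class}), all the $g_\theta^{[\theta]}$ vanish at our point. Finally, the fibres of $H$ are connected, so at each point of $\Spec B$ some $\delta_i = s_{i,1}\cdots s_{i,e}$ vanishes. By Lemma~\ref{lem:homog}(2) with $l=0$, so does every non-constant monomial of $S_\bO$. Thus $\Spec B$ maps set-theoretically to the origin, which lies in $G/\mu$.
\end{proof}

\section{Cohomological vanishing}

\subsection{The main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The morphism $\varphi$ is projective and $\varphi_K$ is finite. By flat base change, it suffices to prove the vanishing over each ring $R$ as in \S\ref{sec:local}.

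Let $P$ be the set of non-ordinary primes dividing $\gP$. By Theorem~\ref{thm:equations}, we have $Y_0(\gP)\times_Y\Spec R = Z\times_RZ'$, where $Z = \prod_{\gp\in P}Z_\gp$ and $Z'$ is finite and syntomic over $R$. Proposition~\ref{prop:flat} shows in particular that $Y_0(\gP)$ is syntomic over $\CO$, and hence that $Y_1(\gP)$ is flat and Cohen--Macaulay. As $\CK_{Y/\CO}$ becomes trivial over $R$, we may use dualizing sheaves relative to $R$. For $\gp \in P$, adjunction and (\ref{eqn:cox}) give
$$\CK_{Z_\gp/R} \cong \CO\Big(-\sum_\theta\deg s_\theta\Big)\Big|_{Z_\gp} = \bigotimes_i\CR_i^{\otimes(p-1)},$$
and likewise $\CK_{Z/R}$ is the external product of these line bundles.

Let $\nu:Y_1(\gP) \to Y_0(\gP)$ be the finite flat projection, so that
$$\nu_*\CK_{Y_1(\gP)/\CO} = \Shom(\nu_*\CO_{Y_1(\gP)},\CK_{Y_0(\gP)/\CO}).$$
The exponents in (\ref{eqn:Y1}) satisfy both $b_i \ge 0$ and $p-1-b_i \ge 0$. Therefore, on $Z\times Z'$, each of $\nu_*\CO_{Y_1(\gP)}$ and $\nu_*\CK_{Y_1(\gP)/\CO}$ is a direct sum of line bundles $\CN\boxtimes\CN'$, where $\CN = \boxtimes_{\gp\in P}\,\CO(\bb_\gp)|_Z$ with all $\bb_\gp \ge \bO$. Since $Z'$ is finite and flat over $R$, it remains to show that $H^\ell(Z,\CN) = 0$ for $\ell>0$.

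Let $\CC_\gp$ be the Koszul complex of the $g_\theta^{[\theta]}$ on $E_\gp$. The complex $\boxtimes\,\CC_\gp(\bb_\gp)$ is exact away from the zero scheme of the equations, in which $Z$ is open and closed. Near $Z$ it is a resolution of $\CN$, by Proposition~\ref{prop:flat}. So $R\Gamma(Z,\CN)$ is a direct summand of
$$R\Gamma\Big(\prod_{\gp\in P}E_\gp,\ \boxtimes\,\CC_\gp(\bb_\gp)\Big) = \bigotimes_{\gp\in P}{}^{\!\mathbb{L}}\ R\Gamma(E_\gp,\CC_\gp(\bb_\gp)).$$
By Proposition~\ref{prop:koszul}, no factor on the right has cohomology in positive degrees. The same then holds for their derived tensor product over $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The structure and dualizing sheaves of $Y_0(\gP)$ are direct summands of the direct images under $\nu$ of those of $Y_1(\gP)$. This gives the vanishing for $\pi_1$. It follows for $\pi_2 = \pi_1\circ w$, where $w$ is the Atkin--Lehner automorphism sending $A \to A'$ to $A' \to A/A[\gP]$; this isogeny respects the filtrations by Lemma~\ref{lem:basic}(1).

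In each case, Grothendieck duality now reads
$$\rho_*\CK_{X/\CO} \cong R\Shom_{\CO_Y}(\rho_*\CO_X,\CK_{Y/\CO}).$$
So $\Sext^\ell(\rho_*\CO_X,\CO_Y) = 0$ for $\ell>0$. As $Y$ is regular, $\rho_*\CO_X$ is locally free, and the trace pairing is perfect. The pairing is Hecke-equivariant because the trace commutes with \'etale base change.
\end{proof}

\subsection{Two further consequences} \label{ss:complements}
The first is the Kodaira--Spencer isomorphism of \cite[Thm.~A]{Dia}, in its equivalent relative form. Let $\omega = \det\omega_A$ be the Hodge bundle on $Y$.

\begin{proposition}
The isomorphism $\Nm(\gP)^{-1}\det\psi^*:\pi_2^*\omega \to \pi_1^*\omega$ over $K$ extends to an isomorphism $\pi_2^*\omega \cong \pi_1^!\omega$ over $Y_0(\gP)$. In particular
$$\CK_{Y_0(\gP)/\CO} \cong \pi_1^*(\CK_{Y/\CO}\otimes\omega^{-1})\otimes\pi_2^*\omega,$$
compatibly with the Hecke action.
\end{proposition}
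\begin{proof}
Compatibility with descent from the fine moduli schemes and with the Hecke action can be checked over $K$, where it is clear. We must show that the inverse different $\pi_1^!\CO_Y \subset \CO_{Y_0(\gP)}[1/p]$ is locally generated by $\Nm(\gP)^{-1}\det\psi^*$. Both are multiplicative in $\gP$, so we may take $\gP = \gp$ and work on $Z_\gp$.

Suppose $\gp$ is ordinary. On the component $\Spec R$, the maps $\psi$ and $u$ have the same kernel on the formal group, so $\det\psi^*$ is a unit times $q$. On the $\mu_p^f$-torsor $G^1$, whose different is $(q)$, the isogeny $\psi$ is \'etale. The claim holds in both cases.

Otherwise, let $y_\theta$ be the coordinates on a chart of $E$, so that $\prod y_\theta = \prod a_\theta s_\theta$ there. By adjunction, the inverse different is generated by the ratio $\bigwedge dy_\theta/\bigwedge dg_\theta^{[\theta]}$. We compute it on the cover $\A^r - 0$ of $E^\circ$. There $a_\theta = v_\theta x_\theta$ and $g_\theta^{[\theta]} = v_\theta g_\theta$ for some units $v_\theta$, and $\bigwedge d\log y_\theta = \pm(q-1)\bigwedge d\log x_\theta$. So on $Z_\gp[1/p]$ the ratio is
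$$\pm(q-1)\,\Delta^{-1}\prod_\theta s_\theta, \qquad\text{where } \Delta = \det(\partial g_\theta/\partial x_{\theta'}).$$
Since $[u]$ multiplies invariant top forms by $\Nm_{F_\gp/\Q_p}(u)$, the restriction of $\Delta$ to $G$ is $q$ times a unit of $\CO_{G/\mu}$. Finally, $s_{i,j}$ and $\psi^*:\CL_{i,j}' \to \CL_{i,j}$ generate the same ideal. Indeed, modulo each power of $\gm$, both are the determinant of the map $\CR_{i,j-1}\oplus\CL_{i,j}' \to N_i^{(j)}/\CF_i'^{(j-1)}$ of rank two bundles.
\end{proof}

For the second, let $A[\gp]^\times \subset A[\gp]$ be the subscheme of non-null points, defined by the annihilator of the augmentation ideal. By \cite[\S3]{KW} it is finite and flat over $Y$, with generic fibre $A[\gp]_K - 0$.

\begin{proposition}
The universal generator identifies $\mathbf{Spec}(\varphi_*\CO_{Y_1(\gp)})$ with $A[\gp]^\times$.
\end{proposition}
\begin{proof}
Both schemes are flat over $\CO$ and they have the same generic fibre. So it suffices to prove that $\CO_{A[\gp]} \to \varphi_*\CO_{Y_1(\gp)}$ is surjective, which we may check over $R$. If $\gp$ is ordinary, then $Y_1(\gp)$ becomes the disjoint union of $G - G^0$ and the scheme of generators of $G^0$, and this is closed in $G$.

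Otherwise, by (\ref{eqn:Y1}) and Proposition~\ref{prop:koszul}, the functions on $Y_1(\gp)$ over $R$ are spanned by expressions $a^ms^c\prod z_i^{b_i}$ of degree $\bO$ with $m \ge 0$. Such an expression equals $x^m$. Indeed we may check this after inverting $p$. We can then trivialize the $\CR_\theta$ so that all $z_i$ and $s_\theta$ equal $1$, and (\ref{eqn:rules}) gives $a_\theta = x_\theta$.
\end{proof}

\end{document}
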